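\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\s}{\mathbf{s}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Om}{\Omega_{\min}}
\newcommand{\Hm}{H_{\min}}

\title{Existence and hidden $sl(1,2)$ symmetry of the canonical $osp(1,2)$
quantization of dynamical systems with constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We solve the generating equations of canonical $osp(1,2)$
quantization for first-class systems of any rank and any finite stage of
reducibility. The only input is the minimal BFV charge and Hamiltonian. The
construction applies to operators as well as to functions, so the scheme has no
anomalies beyond those of the BFV method. The charges are exactly linear in
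$m^2$, their mass term is a bilinear form independent of the constraints, and the
invariant Hamiltonian contains no mass. The reason is that the symmetry of every
such system extends to $sl(1,2)$. The arbitrariness of the solution and the
observables are determined. We find all gauge-fixed Hamiltonians from which the
mass drops out, and for these gauge independence holds at $m\neq0$. For
unrestricted gauges and $m\neq 0$, any change of the physical Hamiltonian is
shown to be a change of gauge.
\end{abstract}

\section{Introduction}

The $Sp(2)$-covariant canonical formalism of Batalin, Lavrov and Tyutin
\cite{BLT1,BLT2} replaces the nilpotent charge of the
Batalin--Fradkin--Vilkovisky (BFV) method \cite{BFV} by a doublet of BRST and
anti-BRST charges. Its classical existence theory is well developed. Gr\'egoire
and Henneaux \cite{GH} proved existence and uniqueness for arbitrary reducible
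systems by means of a Koszul--Tate biresolution, and Bratchikov \cite{Brat} gave
explicit series for the charges and the observables. Operator charges of this
kind are used in \cite{BM}.

A mass parameter deforms the extended BRST algebra into $osp(1,2)$, as happens in
the Curci--Ferrari model \cite{CF}. Geyer, Lavrov and M\"ulsch \cite{GLM} based a
Lagrangian quantization on this algebra. Geyer and M\"ulsch \cite{GM} then
embedded it in $sl(1,2)$ and interpreted the mass terms as special conformal
transformations of two anticommuting coordinates. They obtained the
transformations of the fields for irreducible and first-stage reducible theories
with closed gauge algebra. The canonical $osp(1,2)$ scheme was proposed by Lavrov,
Ananias Neto and Oliveira \cite{LAO}. They wrote down its generating equations,
left their solvability open, and argued that the vacuum functional depends on the
gauge when $m\neq0$. For the Curci--Ferrari model, gauge dependence and the loss
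of unitarity are analysed in \cite{Lav,Boer}.

In the present paper we prove that the generating equations of \cite{LAO} can be
solved whenever those of the BFV method can. We prove more, namely that the
$sl(1,2)$ symmetry known from \cite{GM} for closed algebras has a canonical
realization for every first-class system, including open and reducible ones, both
classically and for operators. To our knowledge neither statement has been
established before. No Koszul--Tate resolution is used, and the constraints need
not be regular. Thus at $m=0$ the result also frees the $Sp(2)$ existence theorem
from these assumptions. The larger symmetry then gives an exact description of
the dependence on the mass and on the gauge.

The order-by-order method is standard homological perturbation theory
\cite{FHST,HT}. What makes it work here is the known fact that a tensor product
of irreducible atypical $sl(1,2)$ multiplets is one such multiplet up to
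projective summands \cite{SNR,GQS}. We derive the form of this fact that we need
directly, by an averaging argument modelled on Higman's criterion \cite{Hig}. The
picture of a pair of differentials as part of the diffeomorphisms of an odd plane
\cite{KS} served as a guide.

For canonical variables $(P_A,Q^A)$ we use the superbracket
\begin{equation}
\{G,F\}=\frac{\partial_r G}{\partial Q^A}\frac{\partial_l F}{\partial P_A}
-(-1)^{\epsilon(G)\epsilon(F)}
\frac{\partial_r F}{\partial Q^A}\frac{\partial_l G}{\partial P_A},
\end{equation}
with $\epsilon$ the Grassmann parity. In the operator case the same symbol means
$(i\hbar)^{-1}$ times the supercommutator. Square brackets denote
supercommutators of linear maps, and tensor products obey the usual sign rule.
The invariant tensor of $Sp(2)$ is normalized by
$\varepsilon^{12}=-\varepsilon_{12}=1$.

Section 2 introduces the extended phase space and states the existence theorem,
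which is proved in Section 3. Section 4 treats the arbitrariness of the solution
and the observables. Section 5 deals with gauge dependence and Ward identities,
and Section 6 contains concluding remarks.

\section{Canonical osp(1,2) and sl(1,2) generators}

Consider a system with canonical variables $(p_i,q^i)$, a Hamiltonian $H_0$ and
finitely many first-class constraints $T_{\alpha_0}$, with a finite stage of
reducibility $L\geq0$. For $s=0,\dots,L$ the BFV method introduces minimal ghosts
$\cC^{\alpha_s}$, of parity $\epsilon_{\alpha_s}+s+1$ and ghost number $s+1$,
together with their momenta $\cP_{\alpha_s}$. The system is described by a fermion
$\Om=T_{\alpha_0}\cC^{\alpha_0}+\cdots$ of ghost number one and a boson
$\Hm=H_0+\cdots$ of ghost number zero, with
\begin{equation}
\{\Om,\Om\}=0,\qquad \{\Om,\Hm\}=0. \label{bfv}
\end{equation}
Classically these exist for every regular set of first-class constraints with a
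complete set of reducibility functions. In that case the cohomology $H^0(\Om)$ of
$\{\Om,\cdot\}$ at ghost number zero is the algebra of gauge-invariant functions
on the constraint surface \cite{FHST,HT}. Our only assumption is (\ref{bfv}).

The extended phase space is that of \cite{BLT1,BLT2}. Its ghost coordinates are
the symmetric $Sp(2)$ tensors
\begin{equation}
\cC^{\alpha_s|a_0\dots a_s},\qquad \pi^{\alpha_s|a_1\dots a_s},
\qquad s=0,\dots,L, \label{ghosts}
\end{equation}
and their momenta are denoted by $\cP$ and $\lambda$, respectively. The generating
equations of \cite{LAO} read
\begin{gather}
\{\Omega_\alpha,\Omega_\beta\}=\epsilon_{\alpha\beta}{}^{\gamma}\Omega_\gamma,
\qquad
\{\Omega_\alpha,\Omega^a_m\}=\Omega^b_m(\sigma_\alpha)_b{}^a,\nonumber\\
\{\Omega^a_m,\Omega^b_m\}=-m^2(\sigma^\alpha)^{ab}\Omega_\alpha,\label{gen}\\
\{\cH,\Omega_\alpha\}=0,\qquad\{\cH,\Omega^a_m\}=0.\label{genH}
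\end{gather}
Here $\sigma_\alpha$, $\alpha=0,\pm$, is a basis of $sl(2)$ with structure
constants $\epsilon_{\alpha\beta}{}^\gamma$. The index $\alpha$ is raised with the
inverse of $\frac12{\rm Tr}\,\sigma_\alpha\sigma_\beta$, and
$(\sigma^\alpha)^{ab}=\varepsilon^{ac}(\sigma^\alpha)_c{}^b$, so that
\begin{equation}
(\sigma^\alpha)^{ab}(\sigma_\alpha)_d{}^c
=\varepsilon^{ac}\delta^b_d+\varepsilon^{bc}\delta^a_d. \label{fierz}
\end{equation}

Let $V$ be the superspace with even basis vectors $x^1,x^2$ and an odd basis
vector $\eta$. The superalgebra $\g=sl(1,2)$ is spanned by
\begin{gather}
d^a=\varepsilon^{ab}\eta\,\partial_b,\qquad k^a=x^a\partial_\eta,\qquad
e=x^1\partial_2,\qquad f=x^2\partial_1,\nonumber\\
n_1=x^1\partial_1+\eta\partial_\eta,\qquad n_2=x^2\partial_2+\eta\partial_\eta .
\end{gather}
With $z^a$ standing for either $d^a$ or $k^a$, its relations are
\begin{gather}
[d^a,d^b]=[k^a,k^b]=0,\qquad [e,f]=n_1-n_2,\nonumber\\
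[d^1,k^1]=e,\quad [d^2,k^2]=-f,\quad [d^1,k^2]=n_2,\quad [d^2,k^1]=-n_1,
\label{alg}\\
[e,z^1]=[f,z^2]=0,\qquad [e,z^2]=z^1,\qquad [f,z^1]=z^2 .\nonumber
\end{gather}
The pair of eigenvalues of $(n_1,n_2)$ is called the weight. The weights of
$d^1$, $d^2$, $k^1$, $k^2$, $e$, $f$ are $(1,0)$, $(0,1)$, $(0,-1)$, $(-1,0)$,
$(1,-1)$, $(-1,1)$. We call a vector \emph{scalar} if $e$ and $f$ annihilate it,
and \emph{primary} if $k^1$ and $k^2$ do.

For each value of $\alpha_s$ let $\g$ act on the coordinates (\ref{ghosts}) as it
acts on the monomials
\begin{equation}
x^{a_0}\cdots x^{a_s},\qquad \eta\,x^{a_1}\cdots x^{a_s},
\end{equation}
which span the graded symmetric power $S^{s+1}V$. For $A\in\g$ there is a unique
expression $\hat A$, linear in the ghost coordinates and linear in their momenta,
such that $\{\hat A,\cdot\}$ gives this action. The $\hat A$ obey (\ref{alg}) under
the superbracket, and we write $AF=\{\hat A,F\}$. The momenta then transform as
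$S^{s+1}V^*$, while $p_i$ and $q^i$ are inert. The operator $N=n_1+n_2$ is the new
ghost number of \cite{BLT1,BLT2}.

We identify $\cC^{\alpha_s|1\dots1}$ and its momentum with the minimal BFV pair,
and denote by $\rho$ the operation of setting all other ghost variables to zero.
Give each variable of stage $s$ the rank $s+1$. For a ghost monomial let $u$ be the
total rank of its coordinates and $v$ that of its momenta, and put
\begin{equation}
w=u-v,\qquad t=w+2u .
\end{equation}
The action of $\g$ preserves $u$ and $v$, and $w$ is additive under the bracket.
On minimal monomials $w$ is the BFV ghost number. A monomial with $\nu_\pi$ factors
$\pi$ and $\nu_\lambda$ factors $\lambda$ has $N=w+\nu_\pi-\nu_\lambda$. Since
$\nu_\pi\leq u$, it follows that
\begin{equation}
v\leq 2u-N,\qquad t\geq N+u. \label{bounds}
\end{equation}

We work in the space $\cA$ of finite sums of formal power series in the ghost
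variables, each series having a definite value of $N$. The coefficients are
functions of $(p,q)$. In the operator case they belong to any associative
superalgebra of operators of the initial system, and ghost coordinates are ordered
to the left of ghost momenta. By (\ref{bounds}), each coefficient of a product or
of a bracket is a finite sum. Also, at fixed $N$ only finitely many monomials have
$t$ below a given bound, so any iteration that raises $t$ converges in $\cA$.

Two properties of the bracket will be used repeatedly. The first is
\begin{equation}
\{X,\cdot\}\ \hbox{raises $t$ by at least $w$, if $X$ has degree $w\geq1$.}
\label{raise}
\end{equation}
Indeed, the total rank of the contracted coordinates never exceeds the value of
$u$ for the monomial of $X$ involved, so $u$ is not lowered. The second is
\begin{equation}
\rho\{F,G\}=\{\rho F,\rho G\}\qquad\hbox{if}\quad n_2F=n_2G=0. \label{hom}
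\end{equation}
Non-minimal coordinates have $n_2>0$ and their momenta have $n_2<0$. Hence every
non-minimal monomial of $F$ or $G$ contains both a non-minimal coordinate and a
non-minimal momentum. A Poisson bracket removes at most one of them. In an operator
product, all coordinates of the left factor and all momenta of the right factor
survive the reordering. This proves (\ref{hom}) in both cases.

Our main result is the following.

\medskip
\noindent{\bf (A)} {\it For every classical or operator solution of (\ref{bfv})
there exist in $\cA$ a fermionic doublet $\Omega^a=\hat d^a+X^a$, where $X^a$
contains only terms with $w\geq1$, and a boson $\cH$, such that
\begin{equation}
\rho\,\Omega^1=\Om,\qquad \rho\,\cH=\Hm . \label{bc}
\end{equation}
The elements $\Omega^a,\hat k^a,\hat e,\hat f,\hat n_1,\hat n_2$ obey the relations
of $sl(1,2)$, with $\Omega^a$ in the place of $d^a$, and all of them commute with
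$\cH$. For every $m$, equations (\ref{gen}) and (\ref{genH}) are solved by this
$\cH$ and by
\begin{equation}
\Omega^a_m=\Omega^a-m^2\hat k^a,\qquad
\Omega_\alpha=\hat A_\alpha,\quad A_\alpha=(\sigma_\alpha)_b{}^a\,x^b\partial_a .
\label{sol}
\end{equation}}

The last assertion follows from the preceding ones. By (\ref{fierz}), the
components $11$, $12$, $22$ of $(\sigma^\alpha)^{ab}A_\alpha$ are $2e$, $n_2-n_1$,
$-2f$. By (\ref{alg}) these are the components of $[d^a,k^b]+[d^b,k^a]$, as
(\ref{gen}) requires.

For irreducible bosonic constraints one has
$\hat d^a=\varepsilon^{ab}\pi^{\alpha_0}\cP_{\alpha_0b}$ and
$\hat k^a=-\cC^{\alpha_0a}\lambda_{\alpha_0}$. Thus, whatever the rank of the
constraint algebra,
\begin{equation}
\Omega^a_m=\Omega^a+m^2\,\cC^{\alpha_0a}\lambda_{\alpha_0}.
\end{equation}

There is also a converse. Suppose that (\ref{gen}), with the above $\Omega_\alpha$,
has a solution whose value at $m=0$ has $N=1$. Then $\Omega^1_{m=0}$ has weight
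$(1,0)$, and $\rho\,\Omega^1_{m=0}$ is nilpotent by (\ref{hom}). Hence a minimal
operator of ghost number one extends to such a family of $osp(1,2)$ charges if and
only if it is nilpotent.

\section{Solution of the generating equations}

We first solve some linear equations that involve only the action of $\g$ on the
ghosts. Let $\cL^j$ be the space of primary elements of weight $(j,0)$ annihilated
by $e$. Since $\g$ acts by derivations, $\{\cL^i,\cL^j\}\subset\cL^{i+j}$. The
following four facts hold, and in each of them the solution is given by a linear
operation on ghost monomials that preserves $u$ and $v$.

\begin{itemize}
\item[(i)] {\it For a minimal $G$ of ghost number $j\geq0$ there is
$\kappa G\in\cL^j$ with $d^1\kappa G=0$ and $\rho\kappa G=G$.}
\item[(ii)] {\it For a minimal $\chi$ of ghost number $-1$ there is a primary scalar
$\kappa'\chi$ of weight $(-1,-1)$ with $d^1d^2\kappa'\chi=0$ and
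$\rho\,d^2\kappa'\chi=\chi$.}
\item[(iii)] {\it Let $X$ have weight $(j-r,-r)$, with $j\geq1$ and $r\geq0$, and let
$eX=d^1X=\rho X=0$. Then $X=d^1Y$, where $Y$ has weight $(j-1-r,-r)$ and
$eY=\rho Y=0$. If $X\in\cL^j$, then $Y\in\cL^{j-1}$.}
\item[(iv)] {\it Let $F$ be a scalar of weight $(0,0)$ with $d^aF=\rho F=0$. Then
$F=d^1d^2\Phi$ for a scalar $\Phi$ of weight $(-1,-1)$, which is primary if $F$ is.}
\end{itemize}

A ghost monomial is a graded symmetric tensor in the ghost variables, and these
are themselves symmetric tensors in $V$ or $V^*$. Polarization therefore embeds the
ghost polynomials of given $u$ and $v$ in a direct sum of copies, some with
reversed parity, of
\begin{equation}
M=V^{\otimes u}\otimes V^{*\otimes v}.
\end{equation}
Multiplication is a left inverse of this embedding. Let $y_1,y_2,\zeta$ be the basis
dual to $x^1,x^2,\eta$. Define $\rho$ on $M$ as the projection on
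$(x^1)^{\otimes u}\otimes y_1^{\otimes v}$ along the other basis tensors.
Polarization and multiplication commute with $\g$ and with $\rho$, so it is enough
to prove (i)--(iv) in $M$. On $V^*$ one has $d^1\zeta=\pm y_2$,
$d^2\zeta=\pm y_1$ and $d^ay_b=k^a\zeta=ey_2=0$, where the signs will not matter.
Since $d^1$ always produces a factor $\eta$ or $y_2$, we have $\rho\,d^1=0$.

We begin with a remark valid in any $\g$-module:
\begin{equation}
\hbox{$d^1d^2\Psi$ is $\g$-invariant if $\Psi$ is a primary scalar of weight
$(-1,-1)$.} \label{star}
\end{equation}
This vector has weight zero and is annihilated by $d^a$, $e$ and $f$. Moreover
$k^2d^1d^2\Psi=n_2d^2\Psi+d^1f\Psi=0$, and $k^1=[e,k^2]$.

Call an operator on a module \emph{negligible} if it equals $[d^1,[d^2,\psi]]$, where
$\psi$ is an even operator of weight $(-1,-1)$ commuting with $e$, $f$ and $k^a$.
By (\ref{star}) a negligible operator commutes with $\g$. Negligibility is
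preserved by linear combinations, by composition with even invariant operators,
and by tensoring with an identity operator. It is also preserved by transposition
in any one tensor factor, which is an isomorphism of $\g$-modules between the
spaces of operators.

Let $\tau$ be the graded permutation of the factors of $V\otimes V$. We claim that
$\tau-1$ is negligible. Let $\varphi$ be the projection on $\omega=\eta\otimes\eta$
along the other weight spaces. It commutes with the even part of $\g$, so
$\psi=[k^1,[k^2,\varphi]]$ has the required properties. Put
$\theta=[d^1,[d^2,\psi]]$. The symmetric tensors form a submodule annihilated by
$\varphi$, and hence by $\theta$. The antisymmetric tensors are spanned by $\omega$,
$k^a\omega$ and $k^1k^2\omega$. Since $\omega$ is a scalar of weight $(2,2)$ with
$d^a\omega=0$,
\begin{equation}
\theta\omega=d^1d^2k^1k^2\omega=-d^1n_1k^2\omega=-d^1k^2\omega=-n_2\omega=-2\omega .
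\end{equation}
As $\theta$ commutes with $\g$, it equals $-2$ on all antisymmetric tensors. Thus
$\theta=\tau-1$.

Transposing both factors gives the same statement for $V^*\otimes V^*$. Since
transpositions generate all permutations, the symmetrizer ${\rm Sym}$ on any tensor
power of $V$ or of $V^*$ differs from $1$ by a negligible operator. Transposing only
the second factor shows that $E-1$ is negligible on $V\otimes V^*$. Here $E$ sends a
tensor to its supertrace times the invariant tensor
$I=x^a\otimes y_a+\eta\otimes\zeta$.

Now arrange the factors of $M$ into $\min(u,v)$ pairs $V\otimes V^*$ and $|w|$
unpaired factors. Put $\Pi={\rm Sym}\otimes E\otimes\cdots\otimes E$, with ${\rm Sym}$
acting on the unpaired factors. Then $1-\Pi$ is negligible. From now on $\psi$
denotes an operator on $M$, of the kind specified above, such that
\begin{equation}
1-\Pi=[d^1,[d^2,\psi]]. \label{key}
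\end{equation}
The image of $\Pi$ lies in $V_w\otimes I\otimes\cdots\otimes I$, where $V_w=S^wV$ for
$w\geq0$ and $V_w=S^{-w}V^*$ for $w<0$. We suppress the factors $I$. The vectors of
$V_w$ annihilated by $e$ are spanned by the following ones, listed with their
weights:
\begin{equation}
\begin{array}{lll}
w\geq0: & (x^1)^w,\ \ (w,0); & \eta\,(x^1)^{w-1},\ \ (w,1),\ \hbox{if $w\geq1$};\\[4pt]
w=-l<0:\quad & y_2^{\,l},\ \ (0,-l);\qquad & \zeta\,y_2^{\,l-1},\ \ (-1,-l).
\end{array}\label{list}
\end{equation}
Fact (i) is established by the vector $(x^1)^w$, with $w=j$. Fact (ii) is established
by the vector $\pm\zeta$, with $w=-1$.

To prove (iii), put $\tilde X=\psi X$ and
\begin{equation}
Y_0=\frac{j+1}{j}\,d^2\tilde X-\frac1j\,f d^1\tilde X-\psi\,d^2X. \label{homot}
\end{equation}
We have $e\tilde X=0$ and $(n_1-n_2)\tilde X=j\tilde X$. Relations (\ref{alg}) give
\begin{gather}
e\,d^2\tilde X=d^1\tilde X,\qquad efd^1\tilde X=(j+1)d^1\tilde X,\qquad e\,d^2X=0,
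\nonumber\\
d^1fd^1\tilde X=d^1d^2\tilde X .
\end{gather}
Hence $eY_0=0$ and, by (\ref{key}),
\begin{equation}
d^1Y_0=d^1d^2\psi X-d^1\psi\,d^2X=(1-\Pi)X.
\end{equation}
If $X\in\cL^j$, then $\tilde X$ is primary of weight $(j-1,-1)$, and
\begin{gather}
k^1d^2\tilde X=-(j-1)\tilde X,\qquad k^1fd^1\tilde X=\tilde X,\qquad
k^1\psi\,d^2X=-j\tilde X,\nonumber\\
k^2d^2\tilde X=k^2fd^1\tilde X=k^2\psi\,d^2X=-f\tilde X .
\end{gather}
Substitution in (\ref{homot}) gives $k^1Y_0=k^2Y_0=0$.

The remainder $\Pi X=X-d^1Y_0$ is annihilated by $e$, $d^1$ and $\rho$, and has
$n_2=-r\leq0$. If $w\geq0$, it is a multiple of $(x^1)^w$ by (\ref{list}), and the
condition $\rho\,\Pi X=0$ makes it vanish. If $w=-l<0$, it vanishes unless
$r=l\geq1$. In that case the relation $d^1(\zeta y_2^{\,l-1})=\pm y_2^{\,l}$ shows that
$\Pi X$ is a multiple of $y_2^{\,l}$, and we add the corresponding multiple of
$\zeta y_2^{\,l-1}$ to $Y_0$. We now have $X=d^1Y$ with $eY=0$. If $r>0$, then
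$\rho Y=0$ because of its weight. If $r=0$, we replace $Y$ by $Y-\kappa\rho Y$. This
proves (iii).

In (iv), equation (\ref{key}) gives $(1-\Pi)F=d^1d^2\psi F$. The vector $\Pi F$ has
weight zero and is annihilated by $e$ and $\rho$, so it vanishes by (\ref{list}). Thus
we may take $\Phi=\psi F$.

We can now prove (A). We look for
\begin{equation}
\Omega^1=\hat d^1+X,\qquad X=\sum_{w\geq1}X_w,\qquad X_w\in\cL^1,
\end{equation}
where $X_w$ has degree $w$. The equation $\{\Omega^1,\Omega^1\}=0$ is equivalent to
\begin{equation}
d^1X_w=-R_w,\qquad R_w=\frac12\sum_{i=1}^{w-1}\{X_i,X_{w-i}\}. \label{rec}
\end{equation}
Take $X_1=\kappa\,\Om$. Suppose that $X_1,\dots,X_{w-1}$ have been found, with
$\rho X_i=0$ for $i\geq2$. Then $R_w\in\cL^2$. For the partial sum
$\tilde\Omega=\hat d^1+X_1+\cdots+X_{w-1}$, the bracket
$\{\tilde\Omega,\tilde\Omega\}$ equals $2R_w$ up to terms of higher degree. The Jacobi
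identity $\{\tilde\Omega,\{\tilde\Omega,\tilde\Omega\}\}=0$ therefore gives
$d^1R_w=0$. By (\ref{hom}), $\rho R_w=0$ for $w>2$, while
\begin{equation}
\rho R_2=\tfrac12\{\Om,\Om\}=0 .
\end{equation}
Fact (iii) with $j=2$ now gives a solution $X_w\in\cL^1$ of (\ref{rec}) with
$\rho X_w=0$. The series converges in $\cA$, because $u\geq w$.

Put $X^1=X$ and $X^2=fX$. Ghost polynomials of given $u$ and $v$ form a
finite-dimensional $sl(2)$ module, and $eX=0$, $(n_1-n_2)X=X$. Hence $X^a$ and
$\Omega^a$ are doublets. The brackets $\{\Omega^a,\Omega^b\}$ form a triplet whose
highest component is zero, so they all vanish. Since $[f,k^a]$ is either $k^2$ or
zero, both $X^a$ are primary. Therefore
\begin{equation}
\{\hat k^a,\Omega^b\}=\{\hat k^a,\hat d^b\},
\end{equation}
and all relations (\ref{alg}) hold with $\Omega^a$ in the place of $d^a$.

Likewise, put $\cH=\sum_{w\geq0}\cH_w$ with $\cH_0=\kappa\Hm$. The equation
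$\{\Omega^1,\cH\}=0$ becomes
\begin{equation}
d^1\cH_w=-\sum_{i=1}^{w}\{X_i,\cH_{w-i}\}. \label{recH}
\end{equation}
Suppose that it has been solved in lower degrees by $\cH_i\in\cL^0$, with
$\rho\cH_i=0$ for $i\geq1$. Then the right-hand side lies in $\cL^1$. It is
annihilated by $d^1$, because $\{\Omega^1,\cdot\}$ is nilpotent. It is annihilated by
$\rho$, by (\ref{hom}) and, for $w=1$, by (\ref{bfv}). Fact (iii) with $j=1$ gives
$\cH_w\in\cL^0$ with $\rho\cH_w=0$. Elements of $\cL^0$ are primary scalars of weight
zero, so $\cH$ commutes with $\Omega^2=f\Omega^1$ and with all the other generators.
This completes the proof of (A).

The construction uses only brackets and linear operations that do not depend on
$\hbar$ or on the constraints. If the BFV operators are formal deformations in
$\hbar$ of classical data, the resulting operators are therefore formal
deformations of the classical solution.

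For classical irreducible bosonic constraints the first approximation has a simple
form. The invariant tensor $I$ corresponds to the bilinear
\begin{equation}
B^{\alpha_0}_{\beta_0}=\cC^{\alpha_0b}\cP_{\beta_0b}-\pi^{\alpha_0}\lambda_{\beta_0}.
\end{equation}
Write $\Om$ with antisymmetrized coefficients and pair each momentum with a ghost.
Then $X^a_1$ is obtained by replacing each pair $\cC^{\alpha_0}\cP_{\beta_0}$ by
$B^{\alpha_0}_{\beta_0}$, and the remaining ghost $\cC^{\alpha_0}$ by
$\cC^{\alpha_0a}$.

\section{Arbitrariness of the solution and observables}

Write $\s^a=\{\Omega^a,\cdot\}$ and $\s^a_m=\s^a-m^2k^a$. By (\ref{raise}), the
difference $\s^a-d^a$ raises $t$. In this section we consider formal power series in
$m^2$. We say that such a series has total new ghost number $n$ if its coefficient
of $m^{2r}$ has $N=n-2r$. The special form (\ref{sol}) involves no loss of
generality, in the following sense.

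\medskip
\noindent{\bf (B)} {\it Let $\Omega'^a_m$ be a solution of (\ref{gen}) of total new
ghost number one, with the same $\Omega_\alpha$. Suppose that it obeys the boundary
conditions of (A), namely that $\Omega'^1_{m=0}-\hat d^1$ contains only terms with
$w\geq1$ and that $\rho\,\Omega'^1_{m=0}=\Om$. Then a formal canonical transformation
preserving $\Omega_\alpha$ takes $\Omega'^a_m$ to $\Omega^a-m^2\hat k^a$.}
\medskip

First let $m=0$, and let $\Delta$ be the part of $\Omega'^1-\Omega^1$ of lowest degree
$w\geq1$. It has weight $(1,0)$, and $e\Delta=\rho\Delta=0$. Nilpotency of the two
charges gives $d^1\Delta=0$. By (iii), $\Delta=d^1Y$, where $Y$ is a scalar of degree
$w$ with $\rho Y=0$. The transformation $\exp\{Y,\cdot\}$ preserves $\Omega_\alpha$
and the hypotheses on $\Omega'^a_m$. It changes $\Omega'^1$ by $-\Delta$, up to terms
of higher degree. The product of the successive transformations converges by
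(\ref{raise}) and makes the massless charges equal.

Now suppose that $\Omega'^1_m-\Omega^1_m=m^{2r}\Delta+O(m^{2r+2})$ with $r\geq1$. Then
$\Delta$ has weight $(1-r,-r)$, so $\rho\Delta=0$, and (\ref{gen}) gives
$e\Delta=\s^1\Delta=0$. The part of $\Delta$ of lowest $t$ is annihilated by $d^1$,
and so equals $d^1Y'$ by (iii). The difference $\Delta-\s^1Y'$ obeys the same
conditions as $\Delta$ and begins at a higher $t$. By iteration $\Delta=\s^1Y$ with a
scalar $Y$, and $\exp\{m^{2r}Y,\cdot\}$ removes the difference in order $m^{2r}$. This
proves (B).

We turn to the Hamiltonian. For a bosonic scalar $\Phi$, the gauge-fixing term of
\cite{LAO} is
\begin{equation}
D_m\Phi=\frac12\varepsilon_{ab}\{\{\Phi,\Omega^b_m\},\Omega^a_m\}+m^2\Phi
=\s^1_m\s^2_m\Phi+m^2\Phi . \label{D}
\end{equation}
It is a scalar. It is also $osp(1,2)$-invariant, since $(\s^1_m)^2=-m^2e$ and
$e\,\s^2_m\Phi=\s^1_m\Phi$. For an invariant $G$ one has
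\begin{equation}
D_mG=m^2G. \label{DG}
\end{equation}

\medskip
\noindent{\bf (C)} {\it Let $F$ be a bosonic series of total new ghost number zero
that commutes with $\Omega_\alpha$ and $\Omega^a_m$, and let $F_0$ be its value at
$m=0$. Then $F=D_m\Phi$ for a scalar $\Phi$ of total new ghost number $-2$ if and only
if $\rho F_0=\{\Om,\chi\}$ for some minimal $\chi$. If, in addition, $F=F_0$ is primary,
then $\Phi$ can be chosen primary and independent of $m$.}
\medskip

For a scalar $\Phi$ of weight $(-1,-1)$ the element $\s^2\Phi$ has $n_2=0$. Hence
(\ref{hom}) gives
\begin{equation}
\rho\,\s^1\s^2\Phi=\{\Om,\rho\,\s^2\Phi\}, \label{rhoD}
\end{equation}
which proves necessity. For sufficiency, note that $\rho\,\s^2\kappa'\chi=\chi$. This
follows from (ii), because $X^2$ raises $w$, whereas minimal elements of ghost number
$-1$ have $w=-1$. Subtracting $\s^1\s^2\kappa'\chi$ from $F_0$, we obtain a scalar $F'$
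with $\s^aF'=\rho F'=0$.

By (iv), the part of $F'$ of lowest $t$ equals $d^1d^2\Phi'$. Put
\begin{equation}
\Phi''=\Phi'-\kappa'\rho\,\s^2\Phi' .
\end{equation}
Then $\rho\,\s^2\Phi''=0$ and $d^1d^2\Phi''=d^1d^2\Phi'$, and $\Phi''$ contains no terms
of lower $t$ than $\Phi'$. By (\ref{rhoD}), the difference $F'-\s^1\s^2\Phi''$ obeys the
same conditions as $F'$, and it begins at a higher $t$. Iteration gives
$F_0=\s^1\s^2\Phi_0$. It follows that $F-D_m\Phi_0=m^2G$ with an invariant series $G$,
and (\ref{DG}) yields $F=D_m(\Phi_0+G)$.

If $F=F_0$ is primary, every step can be made with primary elements. This follows from
(ii), (iv) and (\ref{star}), the last being applied with $\s^a$ in the place of $d^a$.
For a primary $\Phi_0$ of weight $(-1,-1)$ we have $k^1\s^2\Phi_0=\Phi_0$, and so
$D_m\Phi_0=\s^1\s^2\Phi_0=F$. This proves (C).

For every invariant $F$ the element $\rho F_0$ commutes with $\Om$, by (\ref{hom}).
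Conversely, the recursion (\ref{recH}) extends any bosonic BFV observable $O$ to an
$sl(1,2)$-invariant $\cO$, which depends linearly on $O$. Thus, in the bosonic sector
of total new ghost number zero,
\begin{equation}
\frac{\hbox{$osp(1,2)$ invariants}}{\hbox{terms $D_m\Phi$}}\;\simeq\;H^0(\Om).
\end{equation}
In particular, $\cH+D_m\Phi$ is the general solution of (\ref{genH}) in this sector
that represents the class of $\Hm$. The gauge-fixing prescription postulated in
\cite{LAO} therefore exhausts the available freedom.

\section{Gauge dependence and Ward identities}

Let $\Phi\in\cA$ now be any bosonic scalar independent of $m$, with no restriction on
its new ghost number. The unitarizing Hamiltonian and the vacuum functional are
\begin{gather}
H(m,\Phi)=\cH+D_m\Phi,\nonumber\\
Z(m,\Phi)=\int D\Gamma\,\exp\Big\{\frac i\hbar\int
\big(P_A\,dQ^A-H(m,\Phi)\,dt\big)\Big\},
\end{gather}
where $\Gamma=(P_A,Q^A)$, and $t$ now denotes time. The statements below about $H$ are
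exact identities in $\cA$. Their consequences for $Z$ have the usual formal status of
manipulations with functional integrals.

Substituting $\s^a_m=\s^a-m^2k^a$ in (\ref{D}), and using $[\s^2,k^1]=-n_1$ and
$n_1\Phi=\frac12N\Phi$, we find the complete dependence on the mass:
\begin{align}
H(m,\Phi)={}&\cH+\s^1\s^2\Phi
+m^2\Big(\Phi+\frac12N\Phi-\s^1k^2\Phi+\s^2k^1\Phi\Big)\nonumber\\
&+m^4k^1k^2\Phi . \label{Hm}
\end{align}
For example, if $\Phi$ depends only on $(p,q)$, the only mass term is $m^2\Phi$, for
constraints of any rank. The two extreme forms of gauge dependence are as follows.

\medskip
\noindent{\bf (D)} {\it The Hamiltonian $H(m,\Phi)$ is independent of $m$ if and only
if it equals $H(m,\Psi)$ for a primary scalar $\Psi$ with $N=-2$. Any two such
Hamiltonians differ by a bracket with the conserved nilpotent charge $\Omega^1$. On the
other hand, for any bosonic BFV observable $O$, the change of gauge
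$\Phi\to\Phi+\cO$ has exactly the same effect on $H(m,\Phi)$ as the replacement
$\Hm\to\Hm+m^2O$.}
\medskip

If $\Psi$ is primary and $N\Psi=-2\Psi$, all mass terms in (\ref{Hm}) vanish.
Conversely, a Hamiltonian $H$ independent of $m$ commutes with $\Omega^a_m$ for all
$m$. It then commutes with $\Omega^a$ and $\hat k^a$ separately, and hence with all of
$sl(1,2)$. Thus $F=H-\cH=\s^1\s^2\Phi$ is primary and has $N=0$, so only the component
of $\Phi$ with $N=-2$ contributes to it. By (\ref{rhoD}) and (C), $F=D_m\Psi$ with
$\Psi$ of the stated kind. Two such Hamiltonians differ by
$\{\Omega^1,\s^2\Delta\Psi\}$. The last assertion of (D) follows from (\ref{DG}) and the
linearity of (\ref{recH}).

In the gauges $\Psi$, the functional $Z(m,\Psi)$ coincides for every $m$ with the
vacuum functional of the $Sp(2)$ formalism, which does not depend on the gauge
\cite{BLT1,BLT2}. In the operator case all the Hamiltonians $H(m,\Psi)$ induce the same
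evolution on the cohomology of $\Omega^1$. For bosonic constraints this class contains
\begin{equation}
\Psi=\lambda_{\alpha_0}\chi^{\alpha_0}(p,q),\qquad
\rho H=\Hm-\{\Om,\cP_{\alpha_0}\chi^{\alpha_0}\}
=H_0-T_{\alpha_0}\chi^{\alpha_0}+\cdots,
\end{equation}
with arbitrary $\chi^{\alpha_0}$. These are the gauges in which the Lagrange
multipliers are prescribed functions of the initial variables. The conclusion of
\cite{LAO} that gauge independence requires $m\to0$ therefore has an
infinite-dimensional family of exceptions. The uncompensated term $m^2\Delta\Psi$ found
there has $N=-2$, and its average vanishes because $H$ conserves $N$.

Some restriction on the gauge is unavoidable. Fix $m\neq0$, and let $\Hm'$ be any other
BFV Hamiltonian for the same constraints. The choice $O=m^{-2}(\Hm'-\Hm)$ in (D) turns
one dynamics into the other. Hence a quantity computed from $\Omega^a_m$,
$\Omega_\alpha$ and $H$ that is the same for all scalars $\Phi$ cannot depend on the
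physical Hamiltonian at all.

We finally give the Ward identities that come from the additional generators. For
$c>0$ the canonical transformation $c^N$ multiplies $\Omega^a$ by $c$ and $\hat k^a$ by
$c^{-1}$, and leaves $\cH$ unchanged. Therefore
\begin{equation}
c^NH(cm,\Phi)=H(m,c^{N+2}\Phi).
\end{equation}
Conjugate variables are rescaled inversely, so the Berezinian is unity, and
\begin{equation}
Z(cm,\Phi)=Z(m,c^{N+2}\Phi).
\end{equation}
Thus a change of a non-zero mass is itself equivalent to a change of gauge.

Each $A\in\{e,f,n_1,n_2,k^1,k^2\}$ acts linearly, $\{\Gamma,\hat A\}=\Sigma_A\Gamma$,
with a constant matrix $\Sigma_A$. Add a source term $J\Gamma$ to the Lagrangian. If
$\hat A$ commutes with $H$, the corresponding change of integration variables gives
\begin{equation}
\int dt\;J\,\Sigma_A\,\frac{\delta Z}{\delta J}=0. \label{ward}
\end{equation}
For the $Sp(2)$ generators this holds in every gauge. Their linear action, which was an
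assumption in \cite{LAO}, holds here by construction. In the gauges $\Psi$,
equation (\ref{ward}) also holds for $N$ and for the fermionic doublet $k^a$.

\section{Conclusion}

We have shown that every solution of the minimal BFV equations, classical or operator,
extends to a canonical realization of $sl(1,2)$ in the phase space of the $Sp(2)$
formalism. The canonical $osp(1,2)$ quantization follows from it for all masses at once,
with $\Omega^a_m=\Omega^a-m^2\hat k^a$ and with a Hamiltonian $\cH$ independent of $m$.
Under the stated boundary conditions the charges are unique up to canonical
transformations, and the invariants modulo gauge-fixing terms are the BFV observables.

Gauge independence survives at non-zero mass in the primary gauges of new ghost number
$-2$. These gauges contain no mass terms and so give no infrared regularization. If all
gauges are admitted, the gauge freedom at $m\neq0$ includes every change of the physical
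Hamiltonian.

The results are algebraic and concern formal series in the ghost variables. We have not
addressed their analytic convergence, the hermiticity and domains of the operators, or
renormalization in field theory. Nor do the results imply unitarity in massive gauges,
which already fails in the Curci--Ferrari model \cite{Boer}.

\begin{thebibliography}{99}

\bibitem{BLT1}
I.A. Batalin, P.M. Lavrov and I.V. Tyutin, J. Math. Phys. 31 (1990) 6.

\bibitem{BLT2}
I.A. Batalin, P.M. Lavrov and I.V. Tyutin, J. Math. Phys. 31 (1990) 2708.

\bibitem{BFV}
E.S. Fradkin and G.A. Vilkovisky, Phys. Lett. B55 (1975) 224;\\
I.A. Batalin and G.A. Vilkovisky, Phys. Lett. B69 (1977) 309;\\
I.A. Batalin and E.S. Fradkin, Phys. Lett. B122 (1983) 157.

\bibitem{GH}
P. Gr\'egoire and M. Henneaux, Commun. Math. Phys. 157 (1993) 279, hep-th/9209062.

\bibitem{Brat}
A.V. Bratchikov, arXiv:1206.3453; arXiv:1409.7379.

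\bibitem{BM}
I.A. Batalin and R. Marnelius, Quantum Sp(2)-antibrackets and open groups,
hep-th/9809208.

\bibitem{CF}
G. Curci and R. Ferrari, Nuovo Cim. A32 (1976) 151.

\bibitem{GLM}
B. Geyer, P.M. Lavrov and D. M\"ulsch, hep-th/9712024; hep-th/9806117.

\bibitem{GM}
B. Geyer and D. M\"ulsch, Superspace formulation of general massive gauge theories and
geometric interpretation of mass-dependent BRST symmetries, hep-th/9909064.

\bibitem{LAO}
P.M. Lavrov, J. Ananias Neto and W. Oliveira, A proposal for a generalized canonical
osp(1,2) quantization of dynamical systems with constraints, hep-th/9810007.

\bibitem{Lav}
P.M. Lavrov, Remarks on the Curci--Ferrari model, arXiv:1205.0620.

\bibitem{Boer}
J. de Boer, K. Skenderis, P. van Nieuwenhuizen and A. Waldron, Phys. Lett. B367 (1996)
175, hep-th/9510167.

\bibitem{FHST}
J. Fisch, M. Henneaux, J. Stasheff and C. Teitelboim, Commun. Math. Phys. 120 (1989) 379.

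\bibitem{HT}
M. Henneaux and C. Teitelboim, Quantization of Gauge Systems, Princeton University
Press, 1992.

\bibitem{SNR}
M. Scheunert, W. Nahm and V. Rittenberg, J. Math. Phys. 18 (1977) 155.

\bibitem{GQS}
G. G\"otz, T. Quella and V. Schomerus, J. Algebra 312 (2007) 829.

\bibitem{Hig}
D.G. Higman, Duke Math. J. 21 (1954) 369.

\bibitem{KS}
D. Kochan and P. \v{S}evera, Differential gorms, differential worms, math/0307303.

\end{thebibliography}

\end{document}
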